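# Binary Hypothesis Testing with Correlated Byzantine Sensors: Security and Efficiency of Every Gaussian Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider binary hypothesis testing with $m$ sensors whose measurements are jointly Gaussian. The covariance across sensors and time is arbitrary, and so are the network size and the horizon. Each sensor is compromised independently with probability $\alpha$ by an attacker who reads all the data, and the detector may raise an alarm instead of deciding. We show that the trade-off between efficiency and security is governed by one number, the secure distance, which is defined through a bank of linear filters. A detector built from this bank attains the trade-off. No detector does essentially better once $\alpha$ is multiplied by a polylogarithmic factor in $m$. When the secure distance is near zero, the attacker can then make the data nearly indistinguishable from attack-free data under the other hypothesis. A factor of at least $\log m$ is unavoidable. The proof starts from an exact result that holds for every distribution of the compromised set: in testing attack-free data against attacked data, convex acceptance regions are optimal. Detectors without an alarm are also discussed.

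**Index Terms:** Hypothesis testing, Byzantine attacks, correlated sensors, stealthy attacks, security, efficiency, fundamental limits

## I. Introduction

*Background and Motivations:* Ren, Yan and Mo [1] asked how well one detector can perform both with and without an attacker. They found the exact trade-off between the two error exponents for a fixed number of i.i.d. sensors and a horizon tending to infinity. They left open the cases of non-i.i.d. measurements and of finite time. Both arise when a large network monitors one physical process.

For a noiseless linear system, an attack is undetectable exactly when the benign sensors cannot tell the two states apart [5], [6]. This suggests that in noise one should delete the compromised sensors and compute the remaining signal-to-noise ratio. That answer can be far too optimistic in a large network, because the attacker can hide in the detector's uncertainty about *which* sensors are compromised. The question is what should replace it.

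*Our Work and its Contributions:* For each plausible set of compromised sensors, choose a normalized linear score that ignores those sensors. We call the largest possible median of the least score the *secure distance*. The contributions are as follows.

1. For every Gaussian network and every distribution of the compromised set, the best attack is characterized exactly by convex sets (Theorem 1).
2. Under independent compromise, the secure distance determines the trade-off between efficiency and security, up to a factor of order $\log^6 m$ in the compromise probability (Theorems 2 and 4). This factor does not depend on the covariance, the horizon or the dimension of the measurements.
3. Up to the same factor, either linear filters expose the attack or the attack can be made statistically invisible (Theorem 3).

The matching bounds concern a random compromised set and detectors that may raise an alarm. We do not obtain matching bounds for a worst-case set, and Section V gives only a partial answer for detectors without an alarm. The filter bank may be exponentially large.

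*Related Literature:* Detection with conditionally independent Byzantine sensors is treated in [1]–[3], and the robust test for independently contaminated samples is due to Huber [4]. Attacks on noisy linear systems are studied in [7]–[9], through particular detectors or in the long-horizon limit. Delgosha, Hassani and Pedarsani [10] bound the error of Gaussian classification when the attacker selects the coordinates, and their bounds match for diagonal covariance. As far as we know, matching bounds for arbitrary covariance and arbitrary network size have not been obtained before.

Theorem 1 with arbitrary sets in place of convex ones is a case of Strassen's duality [11]. For fixed mean shifts, convexity goes back to Birnbaum [12], but his argument does not cover an attacker who reacts to the noise. Our proof uses a Sinkhorn-type iteration that preserves log-concavity, an idea found in [13]. A related coupling underlies the solution of Talagrand's convexity problem [14]. The minimax step in Lemma 1 follows the equivalence between hitting large convex sets and supporting a subgaussian law [15], [16]. Lemma 2 combines the information bottleneck [17] with density restoring [18], in the spirit of [19], and uses reverse hypercontractivity as in [20].

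*Organization:* Section II states the problem and Section III lists the tools. Section IV presents the main results. An extension, examples and conclusions follow in Sections V–VII. The proofs are in the appendices.

*Notations:* $\gamma$ is the standard Gaussian measure on $\mathbb R^N$. The vectors $Z,Z'\sim\gamma$ are independent of all other variables unless stated otherwise. $\Phi$ is the normal distribution function and $Q=1-\Phi$. Entropy, mutual information and K–L divergence are $\mathsf H$, $\mathsf I$ and $D$, with natural logarithms. We write $\nu(\varphi)=\int\varphi\,d\nu$. The letter $C$ denotes universal constants.

## II. Problem Formulation

Stack all measurements of the sensors $\mathcal M=\{1,\dots,m\}$ up to time $k$ into one vector in $\mathbb R^N$. Given $\theta\in\{0,1\}$, it is Gaussian with a mean that depends on $\theta$ and a covariance $\Sigma\succ0$ that does not. After centering and whitening, it becomes
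$$x=\theta\mu+Z,\qquad \mu\ne0 .$$
Let $V_i$ be the image under $\Sigma^{-1/2}$ of the coordinate subspace of sensor $i$, and let $V_I=\sum_{i\in I}V_i$. Our results hold for arbitrary subspaces $V_1,\dots,V_m$.

### A. Attack Model

Let $\mathbb P_\alpha$ be the law of a subset of $\mathcal M$ that contains each element independently with probability $\alpha$.

**Assumption 1 (Compromised Set).** The compromised set $I$ is fixed over time and independent of $Z$. Except in Theorem 1, it has law $\mathbb P_\alpha$. The fusion center receives $x'=x+u$ with $u\in V_I$.

**Assumption 2 (Knowledge).** The attacker knows the model and the detector. A strategy $g$ chooses $u$ as a possibly random function of $\theta$, $I$ and the whole record $x$.

### B. Detection Performance

A detector $f$ is a possibly random map from $x'$ to $\{0,1,\text{alarm}\}$. Without an attack it should output $\theta$. Under attack it should not output $1-\theta$. Accordingly, let
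$$\epsilon_0(f)=\max_\theta\mathbb P(f(x)\neq\theta),\qquad \epsilon_I(f)=\max_\theta\sup_g\mathbb P(f(x')=1-\theta\mid I).$$
Fix an outage level $\delta\in(0,1/2]$. The *efficiency* and the *security* of $f$ are
$$\mathcal E(f)=Q^{-1}(\epsilon_0(f)),\qquad \mathcal S_{\alpha,\delta}(f)=\sup\big\{z:\ \mathbb P_\alpha\big(\epsilon_I(f)\le Q(z)\big)\ge1-\delta\big\}.$$
A value $z$ on this scale corresponds to the error exponent $z^2/(2k)$ of [1]. The problem is to determine the attainable pairs $(\mathcal E,\mathcal S)$.

## III. Preliminary: Gaussian Inequalities and Thresholds

**Fact 1.** The following hold.

(a) [21] If $F$ is 1-Lipschitz, then $\operatorname{Var}F(Z)\le1$. If also $\mathbb P(F(Z)\ge r)\ge1/2$, then $\mathbb P(F(Z)<r-z)\le Q(z)$ for $z\ge0$.

(b) If $K$ is convex and $0<\gamma(K)<1$, then $x\mapsto\Phi^{-1}(\gamma(K-x))$ is concave [22]. It is 1-Lipschitz by the Neyman–Pearson lemma.

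(c) [23] If $\psi$ is convex and Lipschitz, then $\mathbb P(\psi(Z)\le\mathbb E\psi(Z))\ge1/2$.

(d) [24] Marginals of log-concave functions are log-concave.

(e) [25] If $F$ is bounded above and away from zero and $0<\kappa<1$, then
$$\log\mathbb EF(Z)\le\kappa\,\mathbb E_Z\log\mathbb E_{Z'}F\big(\sqrt{1-\kappa}\,Z+\sqrt\kappa\,Z'\big)^{1/\kappa}.$$

(f) [26] The points of a convex set within distance $s$ of its boundary have $\gamma$-measure at most $4N^{1/4}s$.

A family of subsets of $\mathcal M$ is *$a$-small* if each member contains a set from some collection $\mathcal C$ with $\sum_{B\in\mathcal C}a^{|B|}\le1/2$. A random set $S$ is *$a$-spread* if $\mathbb P(B\subseteq S)\le a^{|B|}$ for all $B$. By the union bound, the support of an $a$-spread set is not $a$-small. Conditioning an $a$-spread set on an event of probability at least $1/2$ leaves it $2a$-spread.

**Fact 2** (Park and Pham [27], in the form of Bell [28]). There is a universal $C_0$ with the following property. If a family is not $a$-small, $\varepsilon\in(0,1)$ and $C_0a\log(2m/\varepsilon)\le p\le1$, then a set with law $\mathbb P_p$ contains a member of the family with probability greater than $1-\varepsilon$.

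## IV. Main Results

### A. Technical Preliminaries

**Definition 1.** An *$(\alpha,\delta)$-bank* is a family $\mathcal T$ of subsets of $\mathcal M$ with $\mathbb P_\alpha(\mathcal T)\ge1-\delta$, together with vectors $w_I\perp V_I$, $\|w_I\|\le1$, for $I\in\mathcal T$. Its *least score* is
$$W(x)=\min_{I\in\mathcal T}\langle w_I,x\rangle .$$
The *secure distance* is
$$\Delta(\alpha,\delta)=\sup\big\{r:\ \mathbb P(W(\mu+Z)\ge r)\ge\tfrac12\text{ for some }(\alpha,\delta)\text{-bank}\big\}.$$

The definition involves only attack-free data, and $0\le\Delta\le\|\mu\|$.

### B. Fundamental Limits

Let $I$ have an arbitrary law $\pi$, and let $P_g$ be the law of $x'$ under $\theta=1$ and strategy $g$. The probability that the attacker is able to move the data into a set $K$ is
$$\operatorname{hit}_\pi(K)=\sum_I\pi(I)\,\mathbb P(\mu+Z\in K+V_I).$$

**Theorem 1.** For every $\pi$ and every $\lambda>0$,
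$$\inf_g\ \sup_{\varphi}\ \big[\gamma(\varphi)-\lambda P_g(\varphi)\big]=\sup_{K}\ \big[\gamma(K)-\lambda\operatorname{hit}_\pi(K)\big].$$
Here $\varphi$ ranges over measurable maps $\mathbb R^N\to[0,1]$, and $K$ ranges over compact convex sets, including the empty set.

The proof is in Appendix A. The next two theorems are proved in Appendix B.

**Theorem 2.** Let $L=\log(m/\delta)$ and $C\delta^{-2}L^6\alpha\le\beta\le1$. Every detector $f$ satisfies the following.

1. $\mathcal E(f)\le\|\mu\|/2$.
2. If $\mathcal E(f)\ge z_e\ge0$ and $\mathcal S_{\beta,1/2}(f)\ge z_s\ge0$, then
$$z_e+z_s\le(1+1/L)\,\Delta(\alpha,\delta)+5 .$$

**Theorem 3.** Let $0<\eta\le1/100$ and $C\delta^{-2}\eta^{-4}\log^6\!\big(m/(\delta\eta)\big)\,\alpha\le\beta\le1$. If $I\sim\mathbb P_\beta$, there is a strategy $g$ with
$$\|P_g-\gamma\|_{\rm TV}\le2\Phi\big(\Delta(\alpha,\delta)/2\big)-1+3\eta .$$

**Remark 1.** The number $2\Phi(\Delta/2)-1$ is the total variation distance between two unit Gaussians whose means are $\Delta$ apart. So when $\Delta$ is near zero, the attacked data under $\theta=1$ have nearly the law of attack-free data under $\theta=0$, however large $\|\mu\|$ is.

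### C. Achievability

Given a bank and a threshold $z_s\ge0$, the detector checks the likelihood ratio decision against every filter.

> **Algorithm 1** (detector $f^*_{z_s}$)
> 1. If $\langle\mu,x'\rangle>\|\mu\|^2/2$ and $W(x')>z_s$, output 1.
> 2. If $\langle\mu,x'\rangle\le\|\mu\|^2/2$ and $W(\mu-x')>z_s$, output 0.
> 3. Otherwise raise the alarm.

**Theorem 4.** Let $z_e,z_s\ge0$ satisfy
$$z_e\le\|\mu\|/2,\qquad z_e+z_s<\Delta(\alpha,\delta).\tag{1}$$
For a suitable bank, $\epsilon_0(f^*_{z_s})\le2Q(z_e)$ and $\mathcal S_{\alpha,\delta}(f^*_{z_s})\ge z_s$.

The proof is in Appendix C. Thus the region (1) is attained at compromise probability $\alpha$, up to a factor 2 in $\epsilon_0$. By Theorem 2 it cannot be essentially exceeded at $\beta$, even by a detector that is secure for only half of the compromised sets.

### D. Special Case: Fixed Network and Long Horizon

Let $\Delta_0$ be the largest $r$ with $\mathbb P_\alpha(\operatorname{dist}(\mu,V_I)\ge r)\ge1-\delta$. This is the distance left after deleting the compromised sensors. We have
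$$\Delta_0-2\sqrt m\le\Delta\le\Delta_0 .$$
The upper bound holds because each score has median at most $\operatorname{dist}(\mu,V_I)$. For the lower bound, take $w_I$ to be the normalized projection of $\mu$ on $V_I^\perp$ and use a union bound over at most $2^m$ sets.

For i.i.d. measurements with unit variance and mean shift $\mu_0$, we get $\Delta_0=\mu_0\sqrt{k(m-n)}$, where $n$ is the $(1-\delta)$-quantile of $|I|$. As $k\to\infty$, the constraints (1) become the first and fourth constraints of [1, Theorem 3] for Gaussian sensors. In large networks $\Delta$ can be much smaller than $\Delta_0$, as Section VI shows.

## V. Extension: Detectors Without an Alarm

Theorem 2 applies in particular to detectors that must always decide. For these we have the following achievability result, proved in Appendix C.

**Theorem 5.** Let $\Delta'$ be the secure distance $\Delta(\alpha,1/2)$ computed with $\mu/2$ in place of $\mu$, and let $\alpha_0=\big(\delta\alpha/(2C_0\log4m)\big)^2$. If $0\le z_s\le z_e\le\|\mu\|/2$ and $z_e+z_s<2\Delta'$, then some detector that never raises an alarm has $\epsilon_0\le2Q(z_e)$ and $\mathcal S_{\alpha_0,\delta}\ge z_s$.

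The square in $\alpha_0$ cannot be removed; see Section VI-B.

## VI. Examples

### A. A Logarithmic Factor Is Necessary

Take $m$ independent scalar sensors with unit variance and mean shift $\mu_0$. Let $\alpha=m^{-1/8}$, and choose
$$\mu_0=-\mathbb E[Z_1\mid Z_1\le Q^{-1}(\alpha)]\sim\tfrac12\alpha\sqrt{\log m}.$$
The set $I=\{i:Z_i>Q^{-1}(\alpha)\}$ has law $\mathbb P_\alpha$, and $\mathbb E[\mu+Z\mid I]\in V_I$. So every bank has $\mathbb E[W(\mu+Z)\mid I]\le0$ for $I\in\mathcal T$. If $r\ge0$ and $\mathbb P(W(\mu+Z)\ge r)\ge1/2$, Fact 1(a) gives
$$r/2\le\mathbb E(r-W(\mu+Z))_+\le1/\sqrt{2\pi}.$$
Hence $\Delta\le1$, although $\Delta_0$ is of order $m^{3/8}\sqrt{\log m}$.

Now let $y=\frac12\sqrt{\log m}$ and $\beta=\mu_0y/16$, so that $\beta$ is of order $\alpha\log m$. Accept $\theta=0$ when at most $(1+2\beta)mQ(y)$ reports exceed $y$. Accept $\theta=1$ by the mirror rule, and raise the alarm unless exactly one value is accepted.

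If $\theta=1$ and $|I|\le2\beta m$, then for large $m$ the benign sensors alone give an expected count of at least
$$(1-2\beta)(1+8\beta)mQ(y)\ge(1+4\beta)mQ(y).$$
Since $\beta^2mQ(y)\to\infty$, Chebyshev's inequality shows that $\mathcal E$ and $\mathcal S_{\beta,1/2}$ both tend to infinity. Theorem 2 therefore needs $\beta/\alpha$ to be at least of order $\log m$.

### B. Correcting Is Harder Than Detecting

Let $m=2n$. Both sensors of pair $j$ report $\xi_j$ plus independent unit noise. Here $\xi=\theta A\mathbf 1/n+B\zeta$, where $\zeta$ is standard Gaussian on $\mathbf 1^\perp\subset\mathbb R^n$ and $B\gg A\gg n$.

At $\alpha=\sqrt{\delta/n}$, every pair has a benign member with probability at least $1-\delta$. Summing one benign report from each pair gives $\Delta\ge(A-4n)/\sqrt n$, which is as large as we like.

At $\alpha=1/n$, however, any family of probability at least $1/2$ has members containing each sensor of some pair $j$, because $(1-1/n)^n<1/2$. Under $\theta=0$ the attacker adds $A$ to the first sensor of that pair. Under $\theta=1$ it subtracts $A$ from the second. The two resulting laws are within total variation distance $A/B$, so no detector without an alarm is reliable.

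## VII. Conclusion and Future Work

For every Gaussian network with independently compromised sensors, a bank of linear filters attains the best trade-off between efficiency and security, up to a polylogarithmic factor in the compromise probability. The best exponent of the logarithm lies between 1 and 6. It remains open whether the secure distance can be approximated efficiently, and what replaces it for attackers who read only their own sensors.

## Appendix A: The Proof of Theorem 1

The inequality "$\ge$" holds because $P_g(K)\le\operatorname{hit}_\pi(K)$. For "$\le$" we construct an attack whose likelihood ratio is nearly log-convex.

**Part I: A fixed point.** Fix an integer $n\ge2$ and let $\varepsilon=n^{-3}$. Add an index $*$ with $V_*=\mathbb R^N$, and let $\pi'=(1-\varepsilon)\pi+\varepsilon\delta_*$. Let $\Pi_j$ and $\Pi_j^\perp$ be the projections on $V_j$ and $V_j^\perp$. For a bounded positive function $\xi$, define
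$$E_j\xi(x)=\mathbb E\,\xi(\Pi_j^\perp x+\Pi_jZ),\qquad R_j(x)=e^{\langle\Pi_j^\perp\mu,x\rangle-\|\Pi_j^\perp\mu\|^2/2},\qquad A\xi=\sum_j\pi'(j)\frac{R_j}{E_j\xi}.$$

Consider the attack that keeps $\Pi_j^\perp x$ and redraws the $V_j$ component with density $\xi/E_j\xi$ relative to the standard Gaussian measure on $V_j$. When $j\sim\pi'$, its output has density $\xi\cdot A\xi$ relative to $\gamma$. In particular, $\gamma(\xi\cdot A\xi)=1$.

The map $\xi\mapsto(A\xi)^{-1/(1+\varepsilon)}$ is order preserving. It also preserves log-concavity. Indeed, $E_j\xi$ is log-concave by Fact 1(d), so $A\xi$ is a sum of log-convex functions and is therefore log-convex.

Iterate this map from the constant $\xi_0=\varepsilon^{-1/\varepsilon}$. The index $*$ gives $A\xi_0\ge\varepsilon/\xi_0$, so $\xi_1\le\xi_0$. The iterates therefore decrease to a log-concave limit $\xi$. Moreover,
$$1=\gamma\big(\xi_i\,\xi_{i+1}^{-1-\varepsilon}\big)\ge\gamma\big(\xi_{i+1}^{-\varepsilon}\big).$$
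By monotone convergence, $\xi>0$ almost everywhere, and by log-concavity $\xi>0$ everywhere. Dominated convergence shows that $\xi$ is a fixed point.

The corresponding output law $P'$ has density $\xi^{-\varepsilon}=e^\Psi$, where $\Psi=-\varepsilon\log\xi$ is convex. Let $g$ be the same attack with $j\sim\pi$. Then $\|P_g-P'\|_{\rm TV}\le\varepsilon$.

**Part II: A convex set.** Let $K_u=\{\Psi\le u\}$ and $u_0=-\log\lambda$. The indicator of $K_{u_0}$ maximizes $\gamma(\varphi)-\lambda P'(\varphi)$. Among the levels $u=u_0+i/n^2$ with $0\le i<n$, choose one with $P'(K_{u+1/n^2}\setminus K_u)\le1/n$. Then
$$\sup_\varphi[\gamma(\varphi)-\lambda P_g(\varphi)]\le\gamma(K_u)-\lambda P'(K_u)+e^{1/n}-1+\lambda\varepsilon.\tag{2}$$

For $s>0$, let $K$ be the set of points $x$ such that $\|x\|\le1/s$ and the closed ball of radius $s$ about $x$ lies in $K_u$. It is compact and convex. By Fact 1(f), $\gamma(K_u)\le\gamma(K)+\chi(s)$, where $\chi(s)\to0$ as $s\to0$, uniformly in $n$.

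Suppose $x+V_j$ meets $K$. Then the section of $K_u$ by $x+V_j$ has Gaussian measure at least some $c>0$ that depends only on $s$ and $N$. Hence $E_j\xi(x)\ge ce^{-u/\varepsilon}$. Outside $K_{u+1/n^2}$ we have $\xi\le e^{-u/\varepsilon-n}$, so the attack lands there with probability at most $e^{-n}/c$. It follows that
$$\operatorname{hit}_\pi(K)\le P'(K_u)+1/n+\varepsilon+e^{-n}/c .$$
Insert both estimates in (2), let $n\to\infty$, and then let $s\to0$. ∎

## Appendix B: The Proofs of Theorems 2 and 3

The proof has four parts. Part I finds many ways to cancel $\mu$, each leaving a subgaussian remainder. Part II splits the choice among them into stages, so that noise hides the choice made at each stage. Part III shows that a random compromised set then always leaves enough choices to defeat a convex test. Part IV applies Theorem 1.

### Part I: Subgaussian remainders

**Lemma 1.** Let $r>\Delta(\alpha,\delta)$ and $\delta/m\le\alpha\le1/2$, and let $J\ge8/\delta$ be an integer. Put
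$$a=2J\alpha,\qquad v=\frac4{J\delta^2},\qquad\rho=\frac2\delta\sqrt{2m\log(m/\delta)}.$$
There are a finitely valued random variable $\omega_0$, a set $S(\omega_0)$ and a vector $X(\omega_0)$ such that $\operatorname{dist}(\mu-X,V_S)\le r$ and
$$S\text{ is $a$-spread},\qquad\|X\|\le\rho,\qquad\mathbb Ee^{\langle u,X\rangle}\le4e^{v\|u\|^2/2}\ \text{ for all }u.\tag{3}$$

*Proof.* Take any $w_I\perp V_I$ and $c_I\in\mathbb R$, for $I\subseteq\mathcal M$. Define
$$\psi(z)=\max_I(\langle w_I,z\rangle-c_I),\qquad \kappa_I=c_I+\mathbb E\psi(Z)\ge0,\qquad p_I=\langle w_I,\mu\rangle-r\|w_I\|.$$
By Fact 1(c), with probability at least $1/2$ we have $\langle w_I,Z\rangle\le\kappa_I$ for all $I$. On that event, $\langle w_I,\mu-Z\rangle>r\|w_I\|$ whenever $p_I>\kappa_I$. Since $r>\Delta$, these sets $I$ with the normalized $w_I$ cannot form a bank. Hence, for $I\sim\mathbb P_\alpha$,
$$\delta<\mathbb P_\alpha(p_I\le\kappa_I)\le\mathbb E[(1-p_I)_++\kappa_I].\tag{4}$$

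Let $\mathcal D$ be the set of arrays $(t_I,s_I,y_I)_I$ with $t_I\in[0,1]$, $s_I=\mathbb Eq_I(Z)$ and $y_I=\mathbb E[Zq_I(Z)]$, where $q_I\ge0$ and $\sum_Iq_I=1$. This set is convex. It is compact by weak-$*$ compactness of the set of such $(q_I)$. Consider
$$\sum_I\Big[\mathbb P_\alpha(I)\,t_I(1-p_I)+\langle w_I,y_I\rangle+(\mathbb P_\alpha(I)-s_I)c_I\Big].$$
This expression is affine on $\mathcal D$ and convex in $(w,c)$. Its maximum over $\mathcal D$ is the right side of (4). By the minimax theorem, one point of $\mathcal D$ makes it at least $\delta$ for all $(w,c)$.

Fix that point and let $b_I=y_I/\mathbb P_\alpha(I)$. Taking $(w,c)=0$, and then scaling each $c_I$ and each $w_I$, gives
$$\mathbb Et_I\ge\delta,\qquad s_I=\mathbb P_\alpha(I),\qquad\operatorname{dist}(t_I\mu-b_I,V_I)\le t_Ir .$$
So $b_I=\mathbb E[Z\mid I]$ under some coupling of $Z$ with $I\sim\mathbb P_\alpha$. Jensen's inequality gives $\mathbb Ee^{\langle u,b_I\rangle}\le e^{\|u\|^2/2}$. Taking $u$ equal to one value of $b_I$ and using $\mathbb P_\alpha(I)\ge\alpha^m$ gives $\|b_I\|^2\le2m\log(m/\delta)$.

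Draw $I_1,\dots,I_J$ independently from $\mathbb P_\alpha$. By Chebyshev's inequality, $\sum_jt_{I_j}\ge J\delta/2$ with probability at least $1/2$. Let $\omega_0=(I_1,\dots,I_J)$ conditioned on this event, and set
$$S=\bigcup_jI_j,\qquad X=\frac{\sum_jb_{I_j}}{\sum_jt_{I_j}} .$$
The bounds on the distance, the spread and the norm follow directly. Finally, $X$ equals $X'=\frac2{J\delta}\sum_jb_{I_j}$ times a factor in $(0,1]$, so $e^{\langle u,X\rangle}\le1+e^{\langle u,X'\rangle}$. Before conditioning, $\mathbb Ee^{\langle u,X'\rangle}\le e^{v\|u\|^2/2}$. Conditioning costs a factor of at most 2, which proves (3). ∎

### Part II: A decomposition into hidden stages

In Lemmas 2 and 3, $(\omega_0,S,X)$ satisfies (3) with $a\le e^{-2}$. We fix $\varepsilon\in(0,1/2)$ and an integer $h\ge1$ with $2^{-h}\rho^2\le v$, and put
$$q=\log(2m/\varepsilon),\qquad t_0=2v\log(1/a),\qquad t=qt_0 .$$
A *value* of a random variable always means one of positive probability.

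**Lemma 2.** There are a finitely valued Markov chain $\omega_0\to\omega_1\to\dots\to\omega_h$ and sets $S_l(\omega_l)$ with $S=S_0\supseteq\dots\supseteq S_h$ such that $M_l=\mathbb E[X\mid\omega_l]$ has the following properties.

1. $\mathbb E\|M_h\|^2\le8v$.
2. Fix $l\ge1$, condition on any value of $\omega_l$, and let $Y=M_{l-1}+\sqrt t\,Z$. With probability at least $1-\varepsilon$ over $Y$, the posterior law of $S_{l-1}\setminus S_l$ given $Y$ is $e^2a$-spread.

*Proof.* Suppose $\omega=\omega_{l-1}$ has been constructed. Let $Y_0=M_{l-1}(\omega)+\sqrt{t_0}\,Z$ and $\lambda=\log(1/a)-1$. For a law $\nu$ on the values of $\omega$, let $\nu^+$ be the resulting law of $Y_0$. Let $\operatorname{core}(\nu)$ be the intersection of the sets $S_{l-1}$ over the support of $\nu$.

Among all ways of writing the law of $\omega$ as a finite mixture $\sum_op_o\nu_o$, choose one that maximizes
$$\sum_op_o\big[\mathsf H_{\nu_o}(\omega\mid Y_0)+\lambda\,|\operatorname{core}(\nu_o)|\big].$$
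The bracket is bounded and upper semicontinuous on the simplex, so a maximizer exists by Carathéodory's theorem. Let $\omega_l$ be the label $o$, generated from $\omega$, and let $S_l=\operatorname{core}(\nu_o)$.

*Property 1.* Comparison with the trivial mixture gives $\mathsf I(\omega_l;\omega\mid Y_0)\le\lambda\mathbb E|S_l|$. Therefore
$$\mathsf I(\omega_l;\omega)\le\mathsf I(\omega;Y_0)+\lambda\mathbb E|S_l| .$$
The set $S_{l-1}$ is $a$-spread, and it contains $\operatorname{core}(\nu_o)$ on the support of $\nu_o$. Hence $\mathsf I(\omega_l;\omega)\ge\log(1/a)\,\mathbb E|S_l|$. Combining the two bounds with $\mathsf I(\omega;Y_0)\le\mathbb E\|M_{l-1}\|^2/(2t_0)$ yields
$$\mathsf I(\omega_l;\omega_0)\le\mathsf I(\omega_l;\omega)\le\log(1/a)\,\mathsf I(\omega;Y_0)\le\frac{\mathbb E\|M_{l-1}\|^2}{4v}.$$

By (3) and the Gibbs variational principle, any law of $\omega_0$ at divergence $D$ from the true one gives $X$ a mean of squared norm at most $2v(D+\log4)$. Applying this to the conditional laws given $\omega_l$, we obtain
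$$\mathbb E\|M_l\|^2\le\tfrac12\mathbb E\|M_{l-1}\|^2+2v\log4 .$$
Hence $\mathbb E\|M_h\|^2\le2^{-h}\rho^2+4v\log4\le8v$.

*Property 2.* Fix $\nu=\nu_o$ and a nonempty set $B$ disjoint from $\operatorname{core}(\nu)$. Let $\mathcal A=\{B\subseteq S_{l-1}\}$, and assume $\nu(\mathcal A)>0$. Let $\nu'\ll\nu$ be supported on $\mathcal A$.

For small $s>0$, split $\nu=s\nu'+(1-s)\nu''$, and let $b$ be the binary label of this split. The core of $\nu'$ gains $B$, and the core of $\nu''$ loses nothing. Optimality of the mixture gives
$$\lambda s|B|\le\mathsf I(b;\omega\mid Y_0)=\mathsf I(b;\omega)-\mathsf I(b;Y_0)\le sD(\nu'\|\nu)+O(s^2)-sD(\nu'^+\|\nu^+).$$
Letting $s\to0$,
$$D(\nu'\|\nu)\ge\lambda|B|+D(\nu'^+\|\nu^+).\tag{5}$$

Let $\kappa=1-1/q$, and let $\phi$ be any function bounded above and away from zero. Put $\tilde\phi(y)=\mathbb E\,\phi(y+\sqrt{t-t_0}\,Z')^{1/\kappa}$. Fact 1(e) gives
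$$\mathbb E[\phi(Y)\mid\omega]\le\exp\big(\kappa\,\mathbb E[\log\tilde\phi(Y_0)\mid\omega]\big).$$
Now use the Gibbs principle, then (5) with $\kappa\le1$, and then the Gibbs principle again:
$$\begin{aligned}\log\mathbb E_\nu[1_{\mathcal A}\,\phi(Y)]&\le\max_{\nu'}\big[\kappa\,\nu'^+(\log\tilde\phi)-D(\nu'\|\nu)\big]\\&\le-\lambda|B|+\kappa\log\nu^+(\tilde\phi)=-\lambda|B|+\log\|\phi(Y)\|_{L^{1/\kappa}} .\end{aligned}$$

By duality, the posterior probability $\nu(\mathcal A\mid Y)$ has $L^q$ norm at most $e^{-\lambda|B|}=(ea)^{|B|}$. So it exceeds $(e^2a)^{|B|}$ with probability at most $e^{-q|B|}$. The sum of these probabilities over nonempty $B$ is at most $(1+e^{-q})^m-1\le\varepsilon$. ∎

### Part III: Defeating a convex function

**Lemma 3.** Let $(F_I)_{I\subseteq\mathcal M}$ be nonnegative, convex, 1-Lipschitz functions that are nonincreasing in $I$. Let $F$ be 1-Lipschitz, and suppose that
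$$F_{S}(z-X)\le F(z)\quad\text{for all $z$ and all values of }\omega_0.\tag{6}$$
Let $\sigma^2=ht$, $p=2e^2C_0aq$ and $(h+1)p\le\beta\le1$. Then, for $I\sim\mathbb P_\beta$ and $\eta>0$,
$$\mathbb P\big(F_I(\sigma Z)>\eta\big)\le\varepsilon+\frac{\mathbb EF(\sigma Z)+4\sqrt v+h(2\sqrt t+4\varepsilon\rho)}\eta .$$

*Proof.* Let $O_*,O_1,\dots,O_h$ be independent with law $\mathbb P_p$. By monotonicity we may take $I$ to be their union. Put $\zeta=2\sqrt t+4\varepsilon\rho$ and
$$U_l(B,z)=\mathbb E\,F_{B\cup O_1\cup\dots\cup O_l}(z+\sqrt{lt}\,Z),\qquad\bar F_l(z)=\mathbb E\,F(z+\sqrt{lt}\,Z).$$
Each $U_l(B,\cdot)$ is convex and 1-Lipschitz. Call $B$ *rich* if it contains some value of $S$. Since $\|X\|\le\rho$ and $\|M_l\|\le\rho$, assumption (6) gives, for every rich $B$ and every value of $\omega_l$,
$$U_l(B,z-M_l)\le\bar F_l(z)+2\rho.\tag{7}$$

We claim that, for every value of $\omega_l$, every rich $B\supseteq S_l$ and every $z$,
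$$U_l(B,z-M_l)\le\bar F_l(z)+l\zeta.\tag{8}$$
For $l=0$ this is (6).

For $l\ge1$, fix $\omega_l$, $B$ and $z$. Draw $\omega=\omega_{l-1}$ from its conditional law, independently of $O_l$, and let $Y=M_{l-1}(\omega)+\sqrt t\,Z$. The conditional mean of $M_{l-1}$ is $M_l$, so Jensen's inequality gives
$$U_l(B,z-M_l)\le\mathbb E\,U_{l-1}(B\cup O_l,\ z-Y).\tag{9}$$

Define $\psi(y,\omega')=\bar F_{l-1}(z-y+M_{l-1}(\omega'))$. Then $\psi(Y,\omega)=\bar F_{l-1}(z-\sqrt t\,Z)$ has mean $\bar F_l(z)$ and variance at most $t$. So the function
$$d(y)=\mathbb E\big[(\psi(Y,\omega)-\bar F_l(z))_+\mid Y=y\big]$$
satisfies $\mathbb Ed(Y)\le\sqrt t$. Call $\omega'$ *good for $y$* if $\psi(y,\omega')\le\bar F_l(z)+2d(y)$. By Markov's inequality, the good values have posterior probability at least $1/2$.

By Lemma 2, outside a set of $Y$ of probability $\varepsilon$, the posterior law of $S_{l-1}\setminus S_l$ conditioned on being good is $2e^2a$-spread. By Fact 2, with overall probability at least $1-2\varepsilon$, some $\omega'$ that is good for $Y$ satisfies $S_{l-1}(\omega')\subseteq B\cup O_l$. On that event, the induction hypothesis at the point $z-Y+M_{l-1}(\omega')$ gives
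$$U_{l-1}(B\cup O_l,z-Y)\le\psi(Y,\omega')+(l-1)\zeta\le\bar F_l(z)+2d(Y)+(l-1)\zeta .$$
On the complementary event, (7) applied to any good $\omega'$ gives the same bound plus $2\rho$. Taking expectations in (9) proves (8).

Finally, $\|M_h\|\le4\sqrt v$ with probability at least $1/2$, and $S$ conditioned on this event is $2a$-spread. By Fact 2, with probability at least $1-\varepsilon$, the set $O_*$ contains $S(\omega_0)$ for some value $(\omega_0,\omega_h)$ with $\|M_h\|\le4\sqrt v$. Then $O_*$ is rich and contains $S_h$. Taking $z=M_h$ in (8),
$$\mathbb E[F_I(\sigma Z)\mid O_*]=U_h(O_*,0)\le\mathbb EF(\sigma Z)+4\sqrt v+h\zeta .$$
Markov's inequality completes the proof. ∎

### Part IV: Conclusion

**Lemma 4.** Let $\eta$ and $\beta$ be as in Theorem 3, let $\ell=\log(m/(\delta\eta))$, and let $r>\Delta(\alpha,\delta)$. There is $\tau\in(0,1)$ with $1/\tau\le1+\eta^4/\ell$ and the following property. For every compact convex $K$ with $\gamma(K)>0$, there are reals $s_0,s_1$ with $s_0+s_1=(r+2\eta)/\tau$ such that
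$$1-\gamma(K)\ge(1-\eta)Q(s_0),\qquad\operatorname{hit}_\pi(K)\ge\Big(1-\frac\eta{\mathbb P_\beta(\mathcal T)}\Big)Q(s_1)$$
whenever $\pi=\mathbb P_\beta(\cdot\mid\mathcal T)$ for a family $\mathcal T$.

*Proof.* Suppose first that $r<\|\mu\|$. Then $\alpha>\delta/m$, since otherwise the family $\{\emptyset\}$ would give $\Delta=\|\mu\|$. Apply Lemma 1 with $J=\lceil C_1\ell^4\delta^{-2}\eta^{-4}\rceil$, and put
$$h=\lceil\log_2(\rho^2/v)\rceil,\qquad\varepsilon=\eta^2/(32h\rho).$$
Each of $h$, $q$ and $\log(1/a)$ is at most $C\ell\log C_1$, while $v\le4\eta^4/(C_1\ell^4)$. For a large enough universal $C_1$, we therefore have
$$\sigma=\sqrt{ht}\le\frac{\eta^2}{16\sqrt\ell},\qquad\sigma+4\sqrt v+h(2\sqrt t+4\varepsilon\rho)\le\frac{\eta^2}2.\tag{10}$$
Also $(h+1)p\le C\ell^2J\alpha$. If the constant in Theorem 3 is large enough, this is at most $\beta$, and $\beta\le1$ ensures $\alpha\le1/2$ and $a\le e^{-2}$.

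Let $\tau=\sqrt{1-\sigma^2}$, and define
$$G(z)=\tau\,\Phi^{-1}\big(\mathbb P(z+\tau Z'\in K)\big),\qquad G_I(z)=\sup_{u\in V_I}G(z+u),\qquad\bar G=\mathbb EG(\sigma Z).$$
The functions $G$ and $G_I$ are finite because $K$ is compact and has positive measure. They are concave and 1-Lipschitz by Fact 1(b). Put
$$F_I(z)=\big(\bar G-r-G_I(\mu+z)\big)_+,\qquad F(z)=\big(\bar G-G(z)\big)_+ .$$
Then $\mathbb EF(\sigma Z)\le\sigma$ by Fact 1(a), and (6) holds because $\operatorname{dist}(\mu-X,V_S)\le r$. Markov's inequality, Lemma 3 and (10) give
$$\mathbb P\big(G(\sigma Z)>\bar G+\eta\big)\le\eta,\qquad\mathbb P\big(G_I(\mu+\sigma Z)<\bar G-r-\eta\big)\le\eta.\tag{11}$$
If instead $r\ge\|\mu\|$, take $\sigma=\eta^2/(16\sqrt\ell)$. Then $F_I\le F$, and (11) follows from Markov's inequality alone.

Writing the noise as $\sigma Z+\tau Z'$, we have
$$1-\gamma(K)=\mathbb E\,Q\big(G(\sigma Z)/\tau\big),\qquad\mathbb P(\mu+Z\in K+V_I)\ge\mathbb E_Z\,\Phi\big(G_I(\mu+\sigma Z)/\tau\big).$$
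The lemma follows from (11) with $s_0=(\bar G+\eta)/\tau$ and $s_1=(r+\eta-\bar G)/\tau$. ∎

*Proof of Theorem 3.* Take $\pi=\mathbb P_\beta$. If $\gamma(K)=0$, then $\gamma(K)-\operatorname{hit}_\pi(K)\le0$. Otherwise Lemma 4 gives
$$\gamma(K)-\operatorname{hit}_\pi(K)\le\Phi(s_0)-\Phi(-s_1)+2\eta\le2\Phi\Big(\frac{r+2\eta}{2\tau}\Big)-1+2\eta\le2\Phi(r/2)-1+2.9\eta .$$
Choose $r$ close to $\Delta$ and apply Theorem 1 with $\lambda=1$. ∎

*Proof of Theorem 2.* The first statement is the Neyman–Pearson lemma.

For the second, take $\eta=1/100$ in Lemma 4, so that $L\le\ell\le8L$. Let $\mathcal T=\{I:\epsilon_I(f)\le Q(z_s)\}$, which has $\mathbb P_\beta(\mathcal T)\ge1/2$, and let $\pi=\mathbb P_\beta(\cdot\mid\mathcal T)$.

Suppose that $z_e+z_s>(r+2\eta)/\tau+4$. For each $K$ in Lemma 4, either $s_0\le z_e-2$ or $s_1\le z_s-2$. Hence
$$\frac{1-\gamma(K)}{Q(z_e-2)}+\frac{\operatorname{hit}_\pi(K)}{Q(z_s-2)}\ge0.98 .$$
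This also holds when $\gamma(K)=0$.

Apply Theorem 1 with $\lambda=Q(z_e-2)/Q(z_s-2)$, and let $\varphi(x')$ be the probability that $f$ outputs 0. For some strategy $g$,
$$0.9\le\frac{1-\gamma(\varphi)}{Q(z_e-2)}+\frac{P_g(\varphi)}{Q(z_s-2)}\le\frac{Q(z_e)}{Q(z_e-2)}+\frac{Q(z_s)}{Q(z_s-2)} .$$
The ratio $Q(z)/Q(z-2)$ is decreasing. It is below $0.52$ at $z=0$ and below $0.05$ at $z=2$. Both $z_e$ and $z_s$ are nonnegative and one of them exceeds 2, so we have a contradiction.

Thus $z_e+z_s\le(r+2\eta)/\tau+4\le(1+1/L)r+5$. Let $r\downarrow\Delta$. ∎

## Appendix C: The Proofs of Theorems 4 and 5

*Proof of Theorem 4.* Choose a bank and $r>z_e+z_s$ with $\mathbb P(W(\mu+Z)\ge r)\ge1/2$.

Let $I\in\mathcal T$ and $\theta=0$. Under any attack, $W(x')\le\langle w_I,Z\rangle$. So the output is 1 with probability at most $Q(z_s)$.

Without an attack and with $\theta=1$, the first condition of step 1 fails with probability $Q(\|\mu\|/2)\le Q(z_e)$. The second fails with probability at most $Q(z_e)$, by Fact 1(a). The remaining cases follow from the symmetry $x'\mapsto\mu-x'$. ∎

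*Proof of Theorem 5.* Choose an $(\alpha,1/2)$-bank and $r>(z_e+z_s)/2$ such that $K=\{z:W(\mu/2-z)\ge r\}$ has $\gamma(K)\ge1/2$.

The sets contained in no member of $\mathcal T$ form an increasing family of $\mathbb P_\alpha$-probability at most $1/2$. By Fact 2, this family is $a$-small for $a=\alpha/(C_0\log4m)$. Let $\mathcal C$ be the corresponding collection, and let
$$\mathcal T_0=\{I:\ |I\cap B|<|B|/2\text{ for all }B\in\mathcal C\}.$$
Then $\emptyset\in\mathcal T_0$, and
$$\mathbb P_{\alpha_0}(I\notin\mathcal T_0)\le\sum_{B\in\mathcal C}(2\sqrt{\alpha_0})^{|B|}\le\delta .$$
For $I,I'\in\mathcal T_0$, the union $I\cup I'$ contains no member of $\mathcal C$, so it lies inside a member of $\mathcal T$. Hence some filter $w$ of the bank is orthogonal to $V_{I\cup I'}$.

Define
$$d_0(x')=\min_{I\in\mathcal T_0}\operatorname{dist}(x',K+V_I),\qquad d_1(x')=d_0(\mu-x').$$
For the filter $w$ belonging to the two minimizing sets,
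$$\langle w,x'\rangle\le\tfrac12\langle w,\mu\rangle-r+d_0,\qquad\langle w,\mu-x'\rangle\le\tfrac12\langle w,\mu\rangle-r+d_1 .$$
Adding these gives $d_0+d_1\ge2r>z_e+z_s$.

Following the three-step rule of [1], output 0 if $d_0\le z_s$, otherwise output 1 if $d_1\le z_s$, and otherwise use the likelihood ratio test. For $I\in\mathcal T_0$ and any attack, $d_\theta(x')\le\operatorname{dist}((-1)^\theta Z,K)$. By Fact 1(a), $d_\theta$ exceeds any $z\ge0$ with probability at most $Q(z)$.

If $d_\theta\le z_s$, then $d_{1-\theta}>z_e\ge z_s$ and the output is $\theta$. This proves the bound on security. Without an attack, an error requires either $d_\theta>z_e$ or an error of the likelihood ratio test. Hence $\epsilon_0\le2Q(z_e)$. ∎
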